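\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\L{{\cal L}}
\def\Lh{\widehat{\cal L}}
\def\Hg{{\cal H}_g(k_1,\dots,k_M)}
\def\Ab{{\cal A}}
\def\B{{\bf B}}
\def\rb{{\bf r}}
\def\p{\partial}
\def\a{\alpha}
\def\b{\beta}
\def\e{\epsilon}
\def\Ht{\widetilde H}
\def\Tr{{\rm Tr}\,}

\begin{document}
\title{Determinants of Laplacians on spaces of Abelian differentials:\\ a short proof of the Kokotov--Korotkin formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Kokotov and Korotkin expressed the determinant of the Laplacian in the flat conical metric $|w|^2$, where $w$ is a holomorphic differential on a compact Riemann surface, through theta-functions and prime forms. We give a short proof of their formula for every genus $g\geq 1$ and every stratum. The spectral part uses the heat kernel only at regular points of the metric. The theta-functional part is one Taylor expansion of a Cauchy kernel.

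\tableofcontents

\section{Introduction}

This paper gives a short proof of the higher genus Ray--Singer formula found by Kokotov and Korotkin \cite{KK}.

For a flat torus with periods $A$ and $B$, Ray and Singer \cite{RS} showed that the $\zeta$-regularized determinant of the Laplacian is a constant multiple of ${\rm Area}\cdot\Im(B/A)\,|\eta(B/A)|^4$. Now let $w$ be a nonzero holomorphic differential on a compact Riemann surface $\L$ of genus $g\geq1$, with zeros of orders $k_1,\dots,k_M$. Such pairs $(\L,w)$ form the stratum $\Hg$. The metric $|w|^2$ is flat, with conical points at the zeros; let $\Delta^{|w|^2}$ be its Friedrichs Laplacian. The main theorem of \cite{KK} is the formula
\begin{equation}\label{main}
\det\Delta^{|w|^2}=C\;{\rm Area}(\L,|w|^2)\;\det\Im\B\;|\tau(\L,w)|^2 .
\end{equation}
Here $\B$ is the period matrix, $C$ depends only on the connected component of the stratum, and $\tau$ is the Bergman tau-function. It is given explicitly by (\ref{tau}) and solves the system (\ref{system}).

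As in \cite{KK}, we compare the variations of the two sides of (\ref{main}). Two choices make the computation short.

First, we move in the stratum by replacing $w$ with $w+\e\xi$, where $\xi$ is a smooth closed form vanishing near the zeros. The smooth surface and the neighborhoods of the conical points do not change. Every variation is then an area integral over a region where the metric is Euclidean, and we keep it in this form. This removes the need for Hadamard formulas for the resolvent, for interchanging singular integrals, and for expansions at the conical points. Absolute periods, relative periods and zeros of all orders are treated at once.

Second, we write $\tau^{3/2}$ in terms of the single degree zero divisor $R_1+\dots+R_g-Q-\frac12(w)$, where $R_1,\dots,R_g,Q$ are auxiliary points. The vector of Riemann constants is then replaced by a constant characteristic. The quadratic differential which governs the variation of this expression is read off from the expansion of a Cauchy kernel on the diagonal. This replaces the variational formulas of \cite{KK} for the Riemann constants and for Fay's multivalued differentials.

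We rely on the classical theory of theta-functions (recalled in Section \ref{objects}), on period coordinates, on the Rellich--Kato perturbation theorem, and on interior regularity for the Laplace and heat equations. Cheeger's theorem on the continuation of the $\zeta$-function is needed only to define the left-hand side of (\ref{main}). No result of \cite{KK}, and no anomaly, gluing or bosonization formula for determinants, is used.

\begin{remark}\rm
The theorem and the plan of comparing variations belong to \cite{KK}, which builds on Fay's treatment of smooth metrics \cite{Fay92}; see also \cite{Kok,HKK1}. Our tools have the following sources.

Deformations supported away from a conical point, together with Rellich--Kato theory, were used by Hillairet, Kalvin and Kokotov \cite{HKK2} to move the branch points of a covering, and later in \cite{KalK,Liou}. This is the closest precedent for Section \ref{det}. Those papers go on to express the variation through asymptotic coefficients at the conical point, a step we avoid.

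The function $T$ of Section \ref{tausec} is the chiral bosonization expression of \cite{VV,ABMNV,Fay92}, written in the metric $|w|^2$ in the spirit of \cite{Kn,So}. Obtaining its variation from the diagonal expansion of a Cauchy kernel is the stress tensor method of conformal field theory, as used by E.~and H.~Verlinde \cite{VV}. Kalla and Korotkin \cite{KaKo} studied kernels of the same form in connection with tau-functions.

One could also approach (\ref{main}) by combining Kalvin's conical Polyakov formula \cite{Kal} with the bosonization theorem for smooth metrics \cite{ABMNV,Fay92}. Both are substantial theorems; the first rests on gluing formulas and on the determinant of a cone. What the present paper contributes is a complete direct argument which needs neither.
\end{remark}

Section \ref{var} sets up the deformations and derives four formulas of Rauch type. Section \ref{tausec} deals with the tau-function. Section \ref{det} computes the variation of the determinant and ends with the proof of (\ref{main}).

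\section{Variational formulas on strata of Abelian differentials}\label{var}

\subsection{Coordinates and deformations by closed forms}\label{coord}

Let $(w)=\sum_{m=1}^Mk_mP_m$. Cut $\L$ along canonical loops $a_\a,b_\a$ which have a common base point and miss the zeros. This gives a simply connected polygon $\Lh$, and integrals between points are taken inside it. The periods
$$\oint_{a_\a}w,\qquad \oint_{b_\a}w,\qquad \int_{P_1}^{P_m}w\qquad(\a=1,\dots,g;\ m=2,\dots,M)$$
are local coordinates on the stratum (see, e.g., \cite{KZ}); we denote them by $\zeta_k$. The dual contours $s_k$ are, respectively, $-b_\a$, $a_\a$ and a small positive circle around $P_m$. For $g=1$ there are no zeros and the third group is absent.

{\it All tensors are evaluated in the flat coordinate $z=\int w$ at regular points, and in the parameter $(\int_{P_m}w)^{1/(k_m+1)}$ at $P_m$.} Regular points $x,y$ are identified locally with their flat coordinates, and $\p_x,\p_y$ are the holomorphic derivatives. We write $dA$ for the area element of $|w|^2$ and $A$ for the total area.

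Let $Z\subset\Lh$ be a finite set containing the zeros, and let
$$\xi=\rho\,dz+\mu\,d\bar z$$
be a smooth closed complex form on $\L$ which vanishes near $Z$. For small real $\e$ put $w_\e=w+\e\xi$. Away from the zeros, the local primitives of $w_\e$ are orientation preserving charts which differ by translations. Near $Z$ they are primitives of $w$. Together with the old parameters at the $P_m$ they define a Riemann surface $\L_\e$, and $(\L_\e,w_\e)$ lies in the same stratum. The local parameters at the points of $Z$ do not depend on $\e$. A dot denotes $d/d\e$, taken at $\e=0$ unless stated otherwise.

The absolute and relative periods of $\xi$ can be prescribed at will. Indeed, take a closed form with the required absolute periods and subtract $df$, where $f$ is a primitive of that form near each point of $Z$; the constants of integration adjust the relative periods. Choose forms $\xi_k$ whose periods are dual to the coordinates $\zeta_k$. Then $w+\sum\e_k\xi_k$, for small complex $\e_k$, has coordinates $\zeta_k+\e_k$. Thus our deformations fill a neighborhood of $(\L,w)$.

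For a meromorphic quadratic differential $q$ with poles in $Z$ put
\begin{equation}\label{I}
I(q)=\frac1{2\pi i}\int_\L\frac qw\wedge\xi=-\frac1\pi\int_\L q\,\mu\,dA .
\end{equation}
We shall use Riemann's bilinear relation in the following form. Let $\chi$ be a meromorphic differential, and let $\phi$ be a smooth closed form, holomorphic near the poles of $\chi$, with $\phi=df$ in $\Lh$. Stokes' theorem applied to $f\chi$ gives
\begin{equation}\label{bil}
\int_\L\chi\wedge\phi=\sum_\a\Big(\oint_{a_\a}\chi\oint_{b_\a}\phi-\oint_{b_\a}\chi\oint_{a_\a}\phi\Big)+2\pi i\sum{\rm res}\,(f\chi).
\end{equation}
In particular, if $q$ has poles only at the zeros of $w$, then
\begin{equation}\label{Ik}
I(q)=\frac1{2\pi i}\oint_{s_k}\frac qw\qquad\mbox{for }\xi=\xi_k .
\end{equation}

\subsection{Holomorphic objects and classical identities}\label{objects}

The facts recalled here can be found in \cite{Fay73}. Let $v=(v_1,\dots,v_g)$ be the holomorphic differentials with $\oint_{a_\a}v_\b=\delta_{\a\b}$. Put $\B_{\a\b}=\oint_{b_\a}v_\b$, $Y=\Im\B$ and $\Ab_P(x)=\int_P^xv$. The pairing $\langle\cdot,\cdot\rangle$ on ${\mathbb C}^g$ is bilinear, and $\Theta$ is the Riemann theta-function of $\B$.

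The prime form $E(y,x)$ is an antisymmetric $(-\frac12,-\frac12)$-differential which vanishes only on the diagonal, to first order. Up to sign, it is unchanged when $x$ goes around $a_\a$, and is multiplied by $\exp(-\pi i\B_{\a\a}-2\pi i\int_y^xv_\a)$ when $x$ goes around $b_\a$. The differential
$$\omega_{P,Q}(x)=d_x\log\frac{E(x,P)}{E(x,Q)}$$
has residues $1,-1$ at $P,Q$, zero $a$-periods, and $b$-periods $2\pi i\int_Q^Pv$. The canonical bidifferential is $W(x,y)=\p_x\p_y\log E(x,y)=\p_y\omega_{y,Q}(x)$. As $h=x-y\to0$,
\begin{equation}\label{diag}
E(y,x)=h-\frac{S(y)}{12}h^3+O(h^4),\qquad W(x,y)=\frac1{h^2}+\frac{S(y)}6+O(h).
\end{equation}
Thus $S$ is the Bergman projective connection $S_B$ in the flat coordinate. Invariantly, it is the meromorphic quadratic differential $S_B-S_w$, where $S_w$ is the Schwarzian derivative of $\int w$.

Let $K^P\in{\mathbb C}^g$ represent the vector of Riemann constants, continuously in $P\in\Lh$ and in the moduli. There are integer vectors $\rb,{\bf q}$ such that
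\begin{equation}\label{rq}
\Ab_P((w))+2K^P+\B\rb+{\bf q}=0 .
\end{equation}
By continuity they depend neither on $P$ nor on $\e$. We use Riemann's theorem in two forms.
\begin{itemize}
\item[(R1)] If $\deg D=g-1$, then $\Theta(\Ab_P(D)+K^P)=0$ exactly when $D$ is equivalent to an effective divisor.
\item[(R2)] If $\deg D=g$ and $x\mapsto\Theta(\Ab_P(D-x)+K^P)$ is not identically zero, then its divisor is the only effective divisor equivalent to $D$.
\end{itemize}

Finally, put $\ell(u)=\pi\langle\Im u,Y^{-1}\Im u\rangle$. By the transformation law of $\Theta$, the number
\begin{equation}\label{norm}
\|\Theta\|(D)=(\det Y)^{1/4}e^{-\ell(u)}|\Theta(u)|,\qquad u=\Ab_P(D)+K^P,\quad \deg D=g-1,
\end{equation}
depends only on $\L$ and the class of $D$, and not on the cuts \cite{Fal}. The following classical lemma concerns the analogous quantity $\|E\|(x,y)=\exp\{-\ell(\int_y^xv)\}\,|E(x,y)|$.

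\begin{lemma}\label{green}
The quantity $\|E\|$ does not depend on the cuts. If $G(x,y)\sim-\frac1{2\pi}\log|x-y|$ is the Green function of a smooth conformal metric on $\L$, then for $x\neq y$
\begin{equation}\label{schiffer}
-4\pi\,\p_x\p_yG(x,y)=W(x,y)-\pi\langle v(x),Y^{-1}v(y)\rangle .
\end{equation}
\end{lemma}
{\it Proof.} The function $x\mapsto\log\|E\|(x,y)-\log\|E\|(x,y')$ is single-valued, by the automorphy of $E$. It is harmonic apart from its logarithmic singularities at $y$ and $y'$. Hence it differs from $-2\pi(G(x,y)-G(x,y'))$ by a constant. By symmetry,
$$\log\|E\|(x,y)=-2\pi G(x,y)+c(x)+c(y).$$
In any local parameter $\|E\|(x,y)/|x-y|\to1$ on the diagonal, and this determines $c$ without reference to the cuts. Applying $2\p_x\p_y$ gives (\ref{schiffer}). $\Box$

\subsection{Formulas of Rauch type}

\begin{proposition}\label{rauch}
For distinct $P,Q\in Z$, which may be zeros of $w$,
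\begin{align}
\dot\B_{\a\b}&=2\pi i\,I(v_\a v_\b), & \frac d{d\e}\int_Q^Pv_\a&=I(v_\a\,\omega_{P,Q}),\label{r1}\\
\dot v_\a(P)&=I\big(v_\a\,W(P,\cdot)\big), & \frac d{d\e}\log E(P,Q)&=-\tfrac12I(\omega_{P,Q}^2).\label{r2}
\end{align}
\end{proposition}
{\it Proof.} Let $\psi_\e$ be one of the differentials $v_\a$, $\omega_{P,Q}$ of the surface $\L_\e$, and let $\psi=\psi_0$. The form $\phi_\e=\psi_\e-\psi$ is smooth and closed, is holomorphic near $Z$, and has zero $a$-periods. In terms of types on $\L$, the relation $\psi_\e\wedge w_\e=0$ reads
$$\phi_\e^{0,1}=\frac{\e\mu}{1+\e\rho}\,\frac{d\bar z}{dz}\,(\psi+\phi_\e^{1,0}).$$
By the Hodge decomposition, $\phi\mapsto\phi^{0,1}$ is an isomorphism, in each Sobolev norm, from closed forms with zero $a$-periods onto $(0,1)$-forms. So $\phi_\e$ is given by a Neumann series and depends smoothly on $\e$. The same holds for several parameters $\e_k$.

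Differentiating $\psi_\e\wedge w_\e=0$ gives $w\wedge\dot\psi=\psi\wedge\xi$. Hence $\chi\wedge\dot\psi=(\chi\psi/w)\wedge\xi$ for every meromorphic differential $\chi$. Taking $\chi=v_\b$ and $\chi=\omega_{P,Q}$ in (\ref{bil}), we get
$$\oint_{b_\b}\dot\psi=2\pi i\,I(v_\b\psi),\qquad \int_Q^P\dot\psi=I(\omega_{P,Q}\psi).$$
This proves (\ref{r1}). The second formula in (\ref{r1}) remains true when $P$ moves in the region where $\xi=0$, and its derivative in $P$ is the first formula in (\ref{r2}). For the last formula, divide the identity
$$\exp\int_{Q'}^{P'}\omega_{P,Q}=\frac{E(P',P)\,E(Q',Q)}{E(P',Q)\,E(Q',P)}$$
on $\L_\e$ by the same identity on $\L$, and let $P'\to P$, $Q'\to Q$. Since the local parameters at $P$ and $Q$ are fixed, the result is $\exp\int_Q^P\phi_\e=E^2(P,Q)/E_\e^2(P,Q)$, with $\psi=\omega_{P,Q}$. Now differentiate in $\e$. $\Box$

\section{The Bergman tau-function}\label{tausec}

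Let ${\cal W}(P)=\det\|v_\b^{(\a-1)}(P)\|$ be the Wronskian, and put
$${\cal C}(P)=\frac1{{\cal W}(P)}\sum_{\a_1,\dots,\a_g=1}^g\p_{\a_1}\cdots\p_{\a_g}\Theta(K^P)\,v_{\a_1}(P)\cdots v_{\a_g}(P).$$
The expression for the tau-function found in \cite{KK} is
\begin{equation}\label{tau}
\begin{split}
\tau(\L,w)&={\cal F}^{2/3}\,e^{-\frac{\pi i}6\langle\rb,\B\rb\rangle}\prod_{m<n}E(P_m,P_n)^{k_mk_n/6},\\
{\cal F}&=w(P)^{\frac{g-1}2}\,e^{-\pi i\langle\rb,K^P\rangle}\,{\cal C}(P)\prod_mE(P,P_m)^{(1-g)k_m/2}.
\end{split}
\end{equation}
We take it as the definition of $\tau$. Here $P$ is any point at which $w$ and ${\cal W}$ do not vanish; in the flat coordinate $w(P)=1$. The choice of branches of the fractional powers changes $\tau$ by a root of unity, which affects neither $|\tau|$ nor $d\log\tau$.

\subsection{Auxiliary points and the Cauchy kernel}

Choose distinct regular points $R_1,\dots,R_g,Q\in\Lh$ with $\det\|v_\a(R_\b)\|\neq0$, and include them in $Z$. Consider the divisor with half-integer coefficients
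$$D=\sum_jd_jX_j:=R_1+\dots+R_g-Q-\tfrac12(w),\qquad \sum_jd_j=0 .$$
Put $e=\Ab_P(D)$ and $\omega_D(x)=\sum_jd_j\,d_x\log E(x,X_j)$. The differential $\omega_D$ has residues $d_j$, zero $a$-periods and $b$-periods $2\pi i\,e$. Since $\sum d_j=0$, every quadratic form $\kappa$ satisfies
\begin{equation}\label{quad}
\sum_{i<j}d_id_j\,\kappa(f_i-f_j)=-\kappa\Big(\sum_jd_jf_j\Big)
\end{equation}
for arbitrary vectors $f_j$. Let
$$\vartheta(u)=\sum_{n\in{\mathbb Z}^g-\rb/2}\exp\{\pi i\langle n,\B n\rangle+2\pi i\langle n,u-{\bf q}/2\rangle\}$$
be the theta-function with characteristic $[-\rb/2,-{\bf q}/2]$. By (\ref{rq}),
\begin{equation}\label{shift}
\vartheta\big(u-\tfrac12\Ab_P((w))\big)=e^{-\frac{\pi i}4\langle\rb,\B\rb\rangle-\pi i\langle\rb,\,u+K^P\rangle}\,\Theta(u+K^P).
\end{equation}
The divisor $\sum R_\b$ is nonspecial and does not contain $Q$, so $\sum R_\b-Q$ is not equivalent to an effective divisor. Hence $\vartheta(e)\neq0$ by (R1). We shall work with the finite nonzero quantity
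\begin{equation}\label{T}
T=\frac{\vartheta(e)\,\prod_{i<j}E(X_i,X_j)^{d_id_j}}{\det\|v_\a(R_\b)\|},
\end{equation}
which will turn out to be a constant multiple of $\tau^{3/2}$.

Let $u_1,\dots,u_g$ be the holomorphic differentials with $u_\a(R_\b)=\delta_{\a\b}$. The next lemma equates two classical expressions for the Cauchy kernel attached to the points $R_\b$ and $Q$.

\begin{lemma}\label{cauchy}
For $y\notin Z$ and $x$ near $y$,
\begin{equation}\label{ck}
\omega_{y,Q}(x)-\sum_\b\omega_{y,Q}(R_\b)\,u_\b(x)=\frac{\vartheta(e+\int_y^xv)}{\vartheta(e)\,E(y,x)}\,\exp\int_y^x\omega_D .
\end{equation}
\end{lemma}
{\it Proof.} Fix $y$ and continue both sides as $1$-forms in $x$. On the right this means restoring the factor $\sqrt{w(x)}$, which equals $1$ in the flat coordinate.

The left side has simple poles at $y,Q$ and vanishes at the $R_\b$. Its divisor is therefore $\sum R_\b-Q-y+D'$, where $D'$ is effective of degree $g$ and equivalent to $(w)-\sum R_\b+Q+y$. By (\ref{shift}), (\ref{rq}) and the evenness of $\Theta$, the theta-function in the numerator has the same zeros as $\Theta(\Ab_P(D'-x)+K^P)$. It is nonzero at $x=y$, so its divisor is $D'$ by (R2). The factor $\sqrt{w(x)}\exp\int_y^x\omega_D$ has divisor $D+\frac12(w)=\sum R_\b-Q$. Thus the two sides have the same divisor.

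The right side is single-valued up to sign. This is clear along $a_\a$. Along $b_\a$ the quotient gains the factor $\pm\exp(-2\pi ie_\a)$ and the exponential gains $\pm\exp(2\pi ie_\a)$. So the squared ratio of the two sides is holomorphic on $\L$, hence constant. Both sides have residue $1$ at $y$. $\Box$

\begin{proposition}\label{varT}
Under the deformation $w_\e=w+\e\xi$ one has $\ \frac d{d\e}\log T=-\frac14I(S)$.
\end{proposition}
{\it Proof.} Write $\vartheta_\a$, $\vartheta_{\a\b}$ for the partial derivatives of $\vartheta$ at $e$, divided by $\vartheta(e)$, and put
$$J=\omega_D+\sum_\a\vartheta_\a v_\a,\qquad
N=\omega_D^2+2\omega_D\sum_\a\vartheta_\a v_\a+\sum_{\a,\b}\vartheta_{\a\b}v_\a v_\b,\qquad
V=\sum_\b u_\b\,W(R_\b,\cdot).$$
Apply Proposition \ref{rauch} to the three factors of $T$. Using the heat equation for $\vartheta$ in the first line and (\ref{quad}) in the second, we get
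\begin{align*}
\frac d{d\e}\log\vartheta(e)&=\sum\vartheta_\a\dot e_\a+\frac1{4\pi i}\sum\vartheta_{\a\b}\dot\B_{\a\b}=\tfrac12I(N-\omega_D^2),\\
\frac d{d\e}\sum_{i<j}d_id_j\log E(X_i,X_j)&=-\tfrac12\sum_{i<j}d_id_j\,I(\omega_{X_i,X_j}^2)=\tfrac12I(\omega_D^2),\\
\frac d{d\e}\log\det\|v_\a(R_\b)\|&=I(V).
\end{align*}
Hence $\frac d{d\e}\log T=I(\frac12N-V)$.

Now expand (\ref{ck}) in $h=x-y$. By Taylor's formula and (\ref{diag}), its right side is
$$\frac1h+J(y)+h\Big(\frac{J'+N}2+\frac S{12}\Big)(y)+O(h^2),$$
where $J'=dJ/dz$. Apply $\p_y$ to both sides of (\ref{ck}), subtract $h^{-2}$, and put $x=y$. This gives
$$\frac S6-V=\frac{J'-N}2-\frac S{12},\qquad\mbox{that is,}\qquad \frac N2-V=\frac{J'}2-\frac S4 .$$
The value of $J$ in the flat coordinate is a single-valued meromorphic function with poles in $Z$. Therefore $2\pi i\,I(J')=\int_\L d(J\xi)=0$. $\Box$

\subsection{Identification with the explicit formula}

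To pass from $T$ to $\tau$ we let the auxiliary points collide. The limit needed for this is known (cf.\ \cite[Corollary 1.4]{Fay92}). We prove it by the symmetric function argument familiar from the theory of the KP hierarchy (cf.\ \cite{Nak}).

\begin{lemma}\label{limit}
Let $z=\int_P^Qw$. As $Q\to P$,
$$\Theta(K^P-\Ab_P(Q))=(-z)^g\,{\cal W}(P)\,{\cal C}(P)+O(z^{g+1}).$$
\end{lemma}
{\it Proof.} Write $\Ab_P(Q)=\sum_{k\geq1}U_kz^k$, so that $U_1=v(P)$. Consider $\Phi=\Theta(K^P+\sum U_kp_k)$ as a formal series in variables $p_k$ of degree $k$. Regard the $p_k$ as the power sums of $z_1,z_2,\dots$, and rewrite $\Phi$ in the elementary symmetric functions $\sigma_k$, which are given by
$$1+\sum_{k\geq1}\sigma_kt^k=\exp\sum_{k\geq1}(-1)^{k-1}p_kt^k/k .$$
By (R1), $\Phi$ vanishes when only $z_1,\dots,z_{g-1}$ are nonzero. This specialization kills the $\sigma_k$ with $k\geq g$ and leaves the others algebraically independent. Hence $\Phi=c\,\sigma_g+{}$terms of degree $>g$. Substituting $(p_1,p_2,\dots)=(z,0,0,\dots)$ gives $\sigma_g=z^g/g!$, so $c={\cal W}(P){\cal C}(P)$. Substituting $p_k=-z^k$ gives $\sigma_g=(-z)^g$, which proves the lemma. $\Box$

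\begin{theorem}\label{tauthm}
The expression (\ref{tau}) is nonzero and independent of $P$. Locally it is a holomorphic function of the coordinates $\zeta_k$. It satisfies $\frac d{d\e}\log\tau=-\frac16I(S)$, that is,
\begin{equation}\label{system}
\frac{\p\log\tau}{\p\zeta_k}=-\frac1{12\pi i}\oint_{s_k}\frac{S_B-S_w}w .
\end{equation}
The product $\det Y\,|\tau|^2$ depends only on the pair $(\L,w)$.
\end{theorem}
{\it Proof.} We first show that $T$ does not depend on the auxiliary points. Let $X$ be one of them. Take $\xi=df$, where $f$ is supported in a small disc about $X$ and is constant near $X$. The map $z\mapsto z+\e f$, extended by the identity, identifies $(\L_\e,w_\e)$ with $(\L,w)$ and shifts $X$ by $\e f(X)$. Since $S$ is holomorphic in the disc, $I(S)=0$. By Proposition \ref{varT}, $T$ is locally constant in $X$. The allowed tuples $(R_1,\dots,R_g,Q)$ form the complement of a proper analytic subset of $\Lh^{g+1}$, which is connected. So $T$ is constant.

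Now let $R_1,\dots,R_g\to P$. The quotient $\prod_{\a<\b}E(R_\a,R_\b)/\det\|v_\a(R_\b)\|$ tends to $\pm c_g/{\cal W}(P)$, where $c_g=\prod_{j=0}^{g-1}j!$. Thus, up to a root of unity,
$$T=\frac{c_g}{{\cal W}(P)}\;\frac{\vartheta\big(-\Ab_P(Q)-\frac12\Ab_P((w))\big)}{E(P,Q)^g}\;\prod_m\Big(\frac{E(Q,P_m)}{E(P,P_m)^g}\Big)^{k_m/2}\prod_{m<n}E(P_m,P_n)^{k_mk_n/4}.$$
Let $Q\to P$ and use (\ref{shift}) and Lemma \ref{limit}. We obtain, again up to a root of unity,
\begin{equation}\label{Ttau}
T=c_g\,{\cal F}\,e^{-\frac{\pi i}4\langle\rb,\B\rb\rangle}\prod_{m<n}E(P_m,P_n)^{k_mk_n/4}=c_g\,\tau^{3/2}.
\end{equation}
So $\tau$ is nonzero and independent of $P$, and Proposition \ref{varT} gives its variation. The variation is complex linear in $\xi$, so $\tau$ is holomorphic. Formula (\ref{Ik}) then gives (\ref{system}).

For the last statement, note that $\vartheta$ has a real characteristic, so that
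$$(\det Y)^{1/4}e^{-\ell(e)}|\vartheta(e)|=\|\Theta\|\Big(\sum R_\b-Q\Big).$$
By (\ref{quad}), $\ell(e)+\sum_{i<j}d_id_j\,\ell(\int_{X_j}^{X_i}v)=0$. Therefore
$$(\det Y)^{3/4}|T|=\|\Theta\|\Big(\sum R_\b-Q\Big)\cdot\prod_{i<j}\|E\|(X_i,X_j)^{d_id_j}\cdot\frac{(\det Y)^{1/2}}{\big|\det\|v_\a(R_\b)\|\big|}.$$
The first two factors do not depend on the cuts, by (\ref{norm}) and Lemma \ref{green}. Neither does the third, because $Y$ is the Gram matrix $\frac i2\int v_\a\wedge\bar v_\b$ of the basis $v$. By (\ref{Ttau}) the left side equals $c_g(\det Y\,|\tau|^2)^{3/4}$. $\Box$

\section{The determinant of the Laplacian in the metric $|w|^2$}\label{det}

\subsection{The heat kernel away from the conical points}

Let $\Delta=\Delta^{|w|^2}\geq0$ be the Friedrichs extension in $L^2(dA)$ of the operator $-4\p_z\p_{\bar z}$, defined initially on smooth functions vanishing near the zeros. Its quadratic form is the Dirichlet integral, which is conformally invariant. The measure $dA$ has bounded density with respect to a smooth conformal metric. By the Poincar\'e inequality, the form norm is therefore equivalent to the usual norm of $H^1(\L)$. Since points have zero capacity, the form domain is $H^1(\L)$. Comparison with the smooth metric by the min-max principle shows that the spectrum is discrete, $0=\lambda_0<\lambda_1\leq\dots$, and that $\lambda_j\geq cj$ for some $c>0$.

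The function $\zeta_\Delta(s)=\sum_{j\geq1}\lambda_j^{-s}$ continues meromorphically from $\Re s>1$ and is regular at $s=0$ \cite{Ch}. By definition, $\det\Delta=\exp\{-\zeta_\Delta'(0)\}$.

Let $H(x,y;t)$ be the kernel of $e^{-t\Delta}$. On compact sets of regular points, interior elliptic estimates bound each derivative of a normalized eigenfunction by a power of $1+\lambda_j$. Hence on such sets $H-1/A$ and its derivatives decay exponentially as $t\to\infty$. For $x,y$ in a Euclidean disc $U\subset\L$ containing no zeros, put
$$H^0(x,y;t)=\frac1{4\pi t}e^{-|x-y|^2/4t},\qquad \Ht=H-H^0 .$$
We note that
\begin{equation}\label{H0}
\p_x\p_yH^0=-\frac{(\bar x-\bar y)^2}{16t^2}\,H^0 .
\end{equation}

\begin{lemma}\label{heat}
As $t\to0$, the function $\Ht$ and each of its derivatives are $O(t^n)$ for every $n$, uniformly on compact subsets of $U\times U$. The constants do not depend on the surface containing $U$. Moreover,
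\begin{equation}\label{ints}
\int_0^\infty\p_t\Ht\big|_{y=x}\,dt=\frac1A,\qquad
\int_0^\infty\p_x\p_y\Ht\big|_{y=x}\,dt=-\frac S{24\pi}+\frac14\langle v,Y^{-1}v\rangle .
\end{equation}
\end{lemma}
{\it Proof.} Both $H$ and $H^0$ are kernels of contractions of $L^2(U)$ which tend strongly to the identity as $t\to0$. Both are annihilated by $2\p_t+\Delta_x+\Delta_y$. So $\Ht$, extended by zero to $t\leq0$, is a distributional solution of this heat equation on $U\times U\times{\mathbb R}$, and it is bounded as a distribution independently of the surface. Solutions of the heat equation are smooth, and a set of solutions bounded in ${\cal D}'$ is bounded in $C^\infty$ \cite[Section 4.4]{Ho}. Taylor's formula at $t=0$ gives the first assertion.

The first integral in (\ref{ints}) equals $1/A$ because $\Ht(x,x;t)$ goes from $0$ to $1/A$. For the second, observe that $\int_0^\infty(H-1/A)\,dt$ is the kernel of $\Delta^{-1}$ on functions of mean zero. It has the same derivative $\p_x\p_y$ as the Green function $G$ of Lemma \ref{green}. Indeed, if $f=\p_z\varphi$ with $\varphi\in C_0^\infty(U)$, then $\Delta^{-1}f$ and $\int G(\cdot,y)f(y)\,dA(y)$ solve the same weak Poisson equation in $H^1(\L)$, and so differ by a constant. Integrating (\ref{H0}) in $t$, we find for $x\neq y$
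$$\int_0^\infty\p_x\p_y\Ht\,dt=\p_x\p_yG(x,y)+\frac1{4\pi(x-y)^2}.$$
The integral converges locally uniformly on $U\times U$, including the diagonal. Let $y\to x$ and use (\ref{schiffer}) and (\ref{diag}). $\Box$

\subsection{Variation of the determinant}

\begin{theorem}\label{vardet}
Under the deformation $w_\e=w+\e\xi$ one has
$$\frac d{d\e}\log\frac{\det\Delta}{A\,\det Y}=-\frac13\,\Re\,I(S).$$
\end{theorem}
{\it Proof.} Since $w_\e=(1+\e\rho)\,dz+\e\mu\,d\bar z$, the area element and the Dirichlet integral of $|w_\e|^2$ are
$$dA_\e=m_\e\,dA,\quad m_\e=|1+\e\rho|^2-\e^2|\mu|^2,\qquad
{\cal E}_\e(f)=4\int_\L\frac{|(1+\e\rho)f_{\bar z}-\e\mu f_z|^2}{m_\e}\,dA .$$
The coefficients are analytic in $\e$, and near the zeros they do not depend on $\e$. After the unitary substitution $f\mapsto m_\e^{1/2}f$, the Laplacians form a self-adjoint analytic family of type (B) in $L^2(dA)$, with form domain $H^1(\L)$ and compact resolvent. By the Rellich--Kato theorem \cite[Chapter VII, Theorem 3.9 and Remark 4.22]{Kato}, the eigenvalues and a complete orthonormal system of eigenfunctions of such a family can be chosen analytic in $\e$ on a common interval. Along each branch $(\lambda,\varphi)$,
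$$\dot\lambda=\dot{\cal E}(\varphi)-\lambda\int_\L\dot m\,|\varphi|^2dA .$$
This applies with any $(\L_\e,w_\e)$ as the base point. Hence $|\dot\lambda|\leq{\rm const}\cdot\lambda$ uniformly for small $\e$, and the heat trace may be differentiated term by term.

The sum of the $\dot\lambda$ over one eigenspace is the trace of a Hermitian form, so it can be computed in a real orthonormal basis. We have $\dot m=2\Re\rho$, and $\dot{\cal E}(\varphi)=-8\,\Re\int\mu\varphi_z^2\,dA$ for real $\varphi$. Therefore
$$\frac d{d\e}\Tr e^{-t\Delta}=-t\sum_j\dot\lambda_je^{-t\lambda_j}
=t\,\Re\int_\L\big(8\mu\,\p_x\p_yH-2\rho\,\p_tH\big)\big|_{y=x}\,dA .$$
Substitute $H=H^0+\Ht$. By (\ref{H0}) and the equality $\dot A=2\Re\int\rho\,dA$,
\begin{equation}\label{trace}
\frac d{d\e}\Tr e^{-t\Delta}=\frac{\dot A}{4\pi t}+t\,F(t),\qquad
F(t)=\Re\int_\L\big(8\mu\,\p_x\p_y\Ht-2\rho\,\p_t\Ht\big)\big|_{y=x}\,dA .
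\end{equation}

Formula (\ref{trace}) holds at every small $\e$, with all quantities referred to $(\L_\e,w_\e)$. Its left side is continuous in $\e$ and decays exponentially as $t\to\infty$, uniformly in $\e$. Every point of the support of $\xi$ is the center of a Euclidean disc whose radius is bounded below. So Lemma \ref{heat} gives $F(t)=O(t^n)$ as $t\to0$, also uniformly in $\e$. For $\Re s>1$ the Mellin transform of (\ref{trace}) is
$$\frac d{d\e}\zeta_\Delta(s)=\frac1{\Gamma(s)}\left\{\frac{\dot A}{4\pi(s-1)}+\int_0^1t^sF\,dt+\int_1^\infty t^s\Big(F+\frac{\dot A}{4\pi t^2}\Big)dt\right\}.$$
The right side is holomorphic for $s\neq1$ and jointly continuous in $(\e,s)$. We may therefore integrate the identity in $\e$, continue it to $s=0$, and differentiate in $s$ there. It follows that $\zeta_\Delta'(0)$ is differentiable in $\e$, and that its derivative is the value of the braces at $s=0$, namely $\int_0^\infty F\,dt$. By (\ref{ints}) and (\ref{I}),
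$$\frac d{d\e}\log\det\Delta=-\int_0^\infty F\,dt=-\frac13\,\Re\,I(S)+2\pi\,\Re\,I\big(\langle v,Y^{-1}v\rangle\big)+\frac{\dot A}A .$$
By (\ref{r1}), the middle term equals $\Tr(Y^{-1}\Im\dot\B)=\frac d{d\e}\log\det Y$. $\Box$

\subsection{The explicit formula for $\det\Delta^{|w|^2}$}

\begin{theorem}[Kokotov--Korotkin]
Let $g\geq1$. On each connected component of each stratum $\Hg$ there is a constant $C>0$ such that
$$\det\Delta^{|w|^2}=C\;{\rm Area}(\L,|w|^2)\;\det\Im\B\;|\tau(\L,w)|^2,$$
where $\tau$ is the Bergman tau-function (\ref{tau}).
\end{theorem}
{\it Proof.} By Theorem \ref{tauthm}, the quotient $\det\Delta/(A\det Y\,|\tau|^2)$ is a well-defined positive function on the stratum, and $\frac d{d\e}\log|\tau|^2=-\frac13\Re\,I(S)$. By Theorem \ref{vardet}, the derivative of the quotient along $w+\e\xi$ vanishes at $\e=0$. Any point of such a segment can serve as the base point, so the quotient is constant on the segment. These segments fill a neighborhood of $(\L,w)$, as shown in Section \ref{coord}. Hence the quotient is locally constant. $\Box$

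\begin{remark}\rm
For $g=1$ we have $D=R_1-Q$, the function $\vartheta$ is the odd Jacobi theta-function, and (\ref{T}) reduces to $T=\pm\vartheta'(0)=\pm2\pi\eta^3(\B)$. Thus $\tau$ is a constant multiple of $\eta^2$, and we recover the Ray--Singer formula up to its numerical factor. As in \cite{KK}, the value of $C$ is not computed.
\end{remark}

\end{document}
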